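\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\mathbb U}}

\begin{document}

\title{On isometric isomorphisms of norm closed algebras on subvarieties of the free ball}
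\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closure $A(\fV)$ of the free polynomials in the supremum norm of a subvariety $\fV$ of the free ball. For homogeneous varieties, two such algebras that are boundedly isomorphic are known to be completely boundedly isomorphic. We show that this is false for general varieties. In fact, the ball in two variables has a continuum of subvarieties whose algebras are all isometrically isomorphic, while no two of them are completely boundedly isomorphic. As an application of the method we construct a bounded weak-$*$ continuous endomorphism of the noncommutative analytic Toeplitz algebra that is not completely bounded.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The gap between bounded and completely bounded homomorphisms is a central theme in the theory of operator algebras. By a theorem of Paulsen \cite{Pau84}, the completely bounded representations are exactly those that are similar to completely contractive ones, and Pisier \cite{Pis97} showed that already the disc algebra has bounded representations that are not of this kind. Isomorphisms tend to behave better. Building on the work of Haagerup \cite{Haa83}, Pitts \cite{Pit08} proved that a bounded isomorphism onto an operator algebra that contains a norming C*-algebra is completely bounded.

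Algebras of functions on varieties usually contain no C*-algebra other than the scalars, and their isomorphisms are studied by geometric means. Davidson, Ramsey and Shalit \cite{DRS11,DRS15} associated two algebras to a subvariety of the unit ball of $\C^d$: the restriction of the multiplier algebra of the Drury--Arveson space, and the norm closure of the polynomials in it. The noncommutative (nc for short) counterpart of the ball is the set $\fB_d$ of strict row contractions of all sizes. The bounded nc functions on $\fB_d$ form the noncommutative analytic Toeplitz algebra of Popescu \cite{Pop91} and Davidson and Pitts \cite{DP98a}. A subvariety $\fV \subset \fB_d$ again carries two operator algebras, namely the algebra $H^{\infty}(\fV)$ of bounded nc functions and the closure $A(\fV)$ of the free polynomials in it.

The classification of these algebras was initiated by Salomon, Shalit and Shamovich. They found that for homogeneous varieties the Banach algebra determines the operator algebra. If $\fV$ and $\fW$ are homogeneous and $A(\fV)$ is isometrically isomorphic to $A(\fW)$, then the two algebras are completely isometrically isomorphic \cite{SSS18}. If they are boundedly isomorphic, then they are completely boundedly isomorphic \cite[Theorem 1.4]{SSS20}. The proofs replace a given isomorphism by a graded one, and the algebras $A(\fV)$ of nonhomogeneous varieties were explicitly left aside in \cite{SSS20}. Recently Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS26} extended the bounded and the completely bounded classification to subvarieties of arbitrary operator balls. For the algebras $A(\fV)$ they also assume homogeneity. This leaves open whether the bounded and the completely bounded isomorphism problems for the algebras $A(\fV)$, with $\fV \subset \fB_d$ arbitrary, are one and the same problem.

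In Section \ref{sec:main} we will show that they are not, even if the isomorphism is isometric and one of the two varieties is homogeneous. Let $\fW \subset \fB_2$ be cut out by the monomials $x y^2$ and $y^3$. We construct subvarieties $\fV_{\theta} \subset \fW$, $0 \leq \theta \leq 1$, with $\fV_1 = \fW$, such that every restriction map $A(\fW) \to A(\fV_{\theta})$ is an isometric isomorphism, and such that for $\theta < \eta$ no isomorphism of $A(\fV_{\theta})$ onto $A(\fV_{\eta})$ is completely bounded (Theorem \ref{thm:main}). Thus homogeneity cannot be dropped from either of the results of \cite{SSS18} and \cite{SSS20} quoted above.

The classical model for our varieties is a Blaschke sequence that accumulates at every point of the circle. Such a sequence is a small variety, and yet it computes the norm of every polynomial (see \cite{DRS15} for the difficulties peculiar to the norm closed algebras). In the free setting one can prescribe the accumulation points so that they compute the norms of polynomials but not those of columns of polynomials. To control the variety generated by our sequence we use the Perron--Frobenius theory of positive maps of Evans and H{\o}egh-Krohn \cite{EH78}. This theory was used by Shamovich \cite{Sha18} to conjugate irreducible points of the free ball to multiples of coisometries. Interpolation near a single irreducible coisometry was analyzed by Augat, Jury and Pascoe \cite{AJP20} in their work on the column-row property, and our Proposition \ref{prop:interpolation} is a version of their result for infinitely many points.

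In Section \ref{sec:application} we turn to $H^{\infty}(\fB_d)$. Shamovich \cite{Sha26} has recently proved that its automorphism group is generated by inner and unitarily implemented automorphisms, so all of its automorphisms are completely bounded. We will show that for $d \geq 2$ this fails for injective weak-$*$ continuous endomorphisms. We do not decide whether a bounded isomorphism between two algebras of the form $H^{\infty}(\fV)$ must be completely bounded, see Remark \ref{rem:open}.

\section{Basic Definitions and Notations} \label{sec:notation}

Throughout, $d$ is finite and $M_k$ denotes the complex $k \times k$ matrices. A tuple of operators $X = (X_1,\ldots,X_d)$ is a row contraction if $\sum_i X_i X_i^* \leq I$, and a coisometry if equality holds. The free ball $\fB_d$ consists of the tuples of matrices, of all sizes, with $\sum_i X_i X_i^* < I$. We call $X \in M_k^d$ irreducible if it generates $M_k$ as a unital algebra, and we write $\Phi_X(A) = \sum_i X_i A X_i^*$.

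We identify a word $w$ in $d$ letters with the corresponding monomial, write $|w|$ for its length and $X^w$ for its value at $X$. For a power series $f = \sum_w c_w w$ we put $\|f\|_2^2 = \sum_w |c_w|^2$. A row contraction satisfies $\sum_{|w| = n} X^w X^{w*} \leq I$, and hence
\begin{equation} \label{eq:homogeneous}
\|h(X)\| \leq \|h\|_2 \quad \text{for every homogeneous polynomial } h.
\end{equation}

An nc function is a graded matrix valued function that respects direct sums and similarities, see \cite{KVV14}. Let $\cF_d$ be the full Fock space, with orthonormal basis $e_w$ indexed by the words, and let $L = (L_1,\ldots,L_d)$ be the left creation operators. A bounded nc function on $\fB_d$ is given by a power series $f = \sum_w c_w w$. The algebra $H^{\infty}(\fB_d)$ of these functions is identified, completely isometrically, with the WOT-closed algebra generated by $L$, in such a way that $f(L) e_{\emptyset} = \sum_w c_w e_w$ (see \cite[Section 3]{SSS18}). In particular $\|f\|_2 \leq \|f\|$. The coefficient functionals and the evaluations at points of $\fB_d$ are WOT-continuous, and thus weak-$*$ continuous.

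A variety $\fV \subset \fB_d$ is the common zero set of a family of functions in $H^{\infty}(\fB_d)$. It is homogeneous if it is cut out by homogeneous polynomials. The variety generated by a set of points is the common zero set of all functions in $H^{\infty}(\fB_d)$ that vanish at these points. For a matrix $F$ of functions we put $\|F\|_{\fV} = \sup_{X \in \fV} \|F(X)\|$. These norms make the bounded nc functions on $\fV$ into an operator algebra $H^{\infty}(\fV)$. As in \cite{SSSS26}, $A(\fV)$ is the closure of the free polynomials in $H^{\infty}(\fV)$. By an isomorphism we mean a bounded bijective algebra homomorphism. Its inverse is bounded by the open mapping theorem.

We will use two standard tools. The first is the Poisson kernel of Popescu \cite{Pop99}. For $X \in \fB_d$ of size $k$ and $\Delta = (I - \sum_i X_i X_i^*)^{1/2}$, the map
\begin{equation} \label{eq:poisson}
K_X \colon \C^k \to \cF_d \otimes \C^k, \qquad K_X \xi = \sum_w e_w \otimes \Delta X^{w*} \xi,
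\end{equation}
is an isometry and satisfies $K_X X_i^* = (L_i^* \otimes I) K_X$.

The second is the distance formula of Davidson and Pitts \cite{DP98b} and Arias and Popescu \cite{AP00}. Let $\cJ$ be a WOT-closed two-sided ideal of $H^{\infty}(\fB_d)$ and let $\cN_{\cJ}$ be the orthogonal complement of $\cJ \cF_d$. Then every $p \times q$ matrix $F$ over $H^{\infty}(\fB_d)$ satisfies
\begin{equation} \label{eq:distance}
\operatorname{dist}\left(F, M_{p,q}(\cJ)\right) = \left\| F(L)^*|_{\C^p \otimes \cN_{\cJ}} \right\|.
\end{equation}

\section{Main Result} \label{sec:main}

We begin by showing that any sequence of irreducible coisometries becomes an interpolating sequence once it is pushed slightly into the ball. The following lemma belongs to the Perron--Frobenius theory of \cite{EH78}, and we include the short proof.

\begin{lem} \label{lem:pf}
Let $X \in M_k^d$ be an irreducible coisometry. There is a positive definite $\rho \in M_k$ such that for every $A \in M_k$,
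\[
\lim_{t \uparrow 1} \, (1-t) \sum_{n=0}^{\infty} t^n \Phi_X^n(A) = \tr(\rho A) I.
\]
\end{lem}
\begin{proof}
The map $\Phi_X$ is unital and completely positive, and thus a contraction. Hence the limit exists and defines a unital positive projection $\Pi$ onto the fixed space of $\Phi_X$, with $\Pi \Phi_X = \Pi$. Let $A$ be a selfadjoint fixed point. After subtracting a multiple of $I$ we may assume that $A$ is positive and singular. From $A = \sum_i X_i A X_i^*$ we see that $\ker A$ is invariant under every $X_i^*$, so $A = 0$. The fixed space is closed under adjoints, and therefore it is $\C I$. It follows that $\Pi(A) = \tr(\rho A) I$, where $\rho \geq 0$, $\tr \rho = 1$ and $\rho = \sum_i X_i^* \rho X_i$. The last identity shows that $\ker \rho$ is invariant under every $X_i$, and so $\ker \rho = \{0\}$.
\end{proof}

\begin{prop} \label{prop:interpolation}
Let $X^{(j)} \in M_{k_j}^d$, $j \geq 1$, be irreducible coisometries, not necessarily distinct, and let $\varepsilon > 0$. There are $r_j \in (0,1)$, with $r_j \to 1$, that have the following property. For all $p$, $q$ and every bounded sequence $A_j \in M_{p,q}(M_{k_j})$ there is a $p \times q$ matrix $G$ over $H^{\infty}(\fB_d)$ with
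\[
G(r_j X^{(j)}) = A_j \text{ for all } j, \qquad \|G\| \leq (1+\varepsilon) \sup_j \|A_j\|.
\]
\end{prop}
\begin{proof}
Consider first one irreducible coisometry $X \in M_k^d$, with $\rho$ as in Lemma \ref{lem:pf}. Give $M_k$ the Hilbert--Schmidt inner product and define, for $0 < r < 1$,
\[
V_r \colon M_k \to \cF_d, \qquad V_r(A) = \sqrt{1-r^2} \sum_w r^{|w|} \tr\left(A \rho^{-1/2} X^{w*}\right) e_w.
\]
For $a,b,a',b' \in \C^k$ we have
\[
\left\langle V_r(a b^*), V_r(a' b'^*) \right\rangle = a'^* \left( (1-r^2) \sum_{n=0}^{\infty} r^{2n} \Phi_X^n\left(\rho^{-1/2} b' b^* \rho^{-1/2}\right) \right) a.
\]
As $r \uparrow 1$ this tends to $(b^* b')(a'^* a) = \langle a b^*, a' b'^* \rangle$. Thus $V_r^* V_r \to I$. Every coefficient of $V_r(A)$ tends to zero, so we also have $V_r(A) \to 0$ weakly. For $f \in H^{\infty}(\fB_d)$ the definition gives $V_r^* f(L) e_{\emptyset} = \sqrt{1-r^2} f(rX) \rho^{-1/2}$. Applying this to the products of $f$ with polynomials and taking adjoints, we obtain
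\begin{equation} \label{eq:intertwine}
f(L)^* V_r(A) = V_r\left(f(rX)^* A\right).
\end{equation}

Now fix $\delta \in (0,1)$ with $\kappa = \sqrt{(1+\delta)/(1-\delta)} < 1 + \varepsilon$. Let $W_j$ be the operator $V_{r_j}$ associated to $X^{(j)}$. These operators have finite dimensional domains, so by the above we can choose $r_j > 1 - 1/j$ inductively in such a way that
\[
\|W_j^* W_j - I\| + 2 \sum_{i < j} \|W_i^* W_j\| \leq 2^{-j} \delta.
\]
Fix $m$ and let $W = (W_1,\ldots,W_m) \colon \bigoplus_{j \leq m} M_{k_j} \to \cF_d$. Then $\|W^* W - I\| \leq \delta$, so $W$ is injective, with condition number at most $\kappa$.

Let $\cJ$ be the ideal of functions that vanish at $r_j X^{(j)}$ for all $j \leq m$. By \eqref{eq:intertwine} the range of $W$ lies in $\cN_{\cJ}$. Since $e_{\emptyset}$ is cyclic, the dimension of $\cN_{\cJ}$ is at most the codimension of $\cJ$. Hence
\[
\sum_{j \leq m} k_j^2 \leq \dim \cN_{\cJ} \leq \dim H^{\infty}(\fB_d)/\cJ \leq \sum_{j \leq m} k_j^2.
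\]
It follows that $\cN_{\cJ}$ is the range of $W$, and that there is a matrix $F$ over $H^{\infty}(\fB_d)$ with $F(r_j X^{(j)}) = A_j$ for $j \leq m$. By \eqref{eq:intertwine}, $W$ intertwines $F(L)^*$ with the direct sum of the operators of left multiplication by $A_j^*$. Thus the right hand side of \eqref{eq:distance} is at most $\kappa \sup_j \|A_j\|$. We conclude that the first $m$ interpolation conditions have a solution $G_m$ of norm at most $(1+\varepsilon) \sup_j \|A_j\|$. Any weak-$*$ cluster point of the $G_m$ satisfies all of them.
\end{proof}

For the rest of the section $d = 2$. We denote the two letters by $x$ and $y$, and the corresponding creation operators by $L_x$ and $L_y$. Our varieties will be contained in the homogeneous variety
\[
\fW = \left\{ Z \in \fB_2 \mid Z_1 Z_2^2 = Z_2^3 = 0 \right\}.
\]
Given a row contraction $T = (T_1,T_2)$ on a Hilbert space $H$ and a contraction $C \colon H \to K$, we define a pair of operators on $H \oplus H \oplus K$ by
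\[
[T,C] = \left( \begin{pmatrix} T_1 & T_2 & 0 \\ 0 & 0 & 0 \\ 0 & 0 & 0 \end{pmatrix}, \begin{pmatrix} 0 & 0 & 0 \\ I & 0 & 0 \\ 0 & C & 0 \end{pmatrix} \right).
\]
The pair $Z = [T,C]$ is a row contraction, since $Z_1 Z_1^* + Z_2 Z_2^* = (T_1 T_1^* + T_2 T_2^*) \oplus I \oplus C C^*$. The range of $Z_2^2$ lies in $K$, which both coordinates annihilate. So if $H$ and $K$ are finite dimensional, then $r [T,C] \in \fW$ for $0 < r < 1$.

We write $\widehat{T}$ for the compression of $[T,C]$ to $H \oplus H$. With respect to the decomposition $(H \oplus H) \oplus K$, every $g \in H^{\infty}(\fB_2)$ satisfies
\begin{equation} \label{eq:corner}
(y^2 g)(r[T,C]) = \begin{pmatrix} 0 & 0 \\ r^2 D g(r \widehat{T}) & 0 \end{pmatrix}, \qquad \text{where } D = \begin{pmatrix} C & 0 \end{pmatrix}.
\end{equation}
For polynomials $g$ this holds with $r = 1$ as well.

Let us call $T \in M_k^2$ regular if it is an irreducible coisometry and $T_2$ is invertible.

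\begin{lem} \label{lem:regular}
The regular pairs are dense among the coisometries in $M_k^2$. If $T$ is regular, then $\widehat{T}$ is an irreducible coisometry.
\end{lem}
\begin{proof}
The irreducible pairs with invertible second coordinate form a nonempty Zariski open subset of $M_k^2$. By \cite[Lemma 3.2]{Sha18} such a pair is similar to a positive multiple of a coisometry, so this open set contains a coisometry. The coisometries form a connected real analytic manifold, on which the unitary group of $\C^{2k}$ acts transitively. A polynomial that does not vanish identically on this manifold has a nowhere dense zero set in it, and the first claim follows.

Let $T$ be regular. Clearly $\widehat{T}$ is a coisometry. In terms of the block matrix units $E_{ij}$ we have $\widehat{T}_1 = T_1 E_{11} + T_2 E_{12}$, $\widehat{T}_2 = E_{21}$ and $\widehat{T}_1 \widehat{T}_2 = T_2 E_{11}$. Let $\cB$ be the algebra generated by $\widehat{T}$. The space of all $A \in M_k$ with $A E_{11} \in \cB$ contains $T_2$ and is stable under left multiplication by $T_1$ and $T_2$. Hence it contains $M_k T_2 = M_k$. It follows that $E_{12} = (T_2^{-1} E_{11})(\widehat{T}_1 - T_1 E_{11}) \in \cB$. Since also $E_{21} \in \cB$, we get $\cB = M_{2k}$.
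\end{proof}

Next we describe the norm of $A(\fW)$. Let $\U$ be the monoid generated by the words $x$ and $xy$, which is free on these two generators. The words that contain neither $x y^2$ nor $y^3$ are exactly the words $y^i u$ with $0 \leq i \leq 2$ and $u \in \U$. Let $\cH$ be the closed span of $\{e_u \mid u \in \U\}$ and put
\[
\cN = \cH \oplus L_y \cH \oplus L_y^2 \cH \subset \cF_2.
\]
This subspace is invariant under $L_x^*$ and $L_y^*$. We denote the compression of $L$ to $\cN$ by $\Lambda$. After the obvious identifications $\Lambda = [S,I]$, where $S = (L_x|_{\cH}, L_x L_y|_{\cH})$.

Let $\cH_m$ be the span of the $e_u$ with $u \in \U$ and $|u| \leq m$, and let $S^{(m)}$ be the compression of $S$ to $\cH_m$. For every subspace $E \subset \cH_m$ the space
\[
\cN_{m,E} = \cH_m \oplus L_y \cH_m \oplus L_y^2 E
\]
is again invariant under $L_x^*$ and $L_y^*$. The compression of $L$ to it is $N_{m,E} = [S^{(m)}, P_E]$, where $P_E \colon \cH_m \to E$ is the orthogonal projection. Note that every word of length greater than $m+2$ vanishes at $N_{m,E}$.

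\begin{lem} \label{lem:norming}
Every polynomial $f$ satisfies
\[
\|f\|_{\fW} = \|f(\Lambda)\| = \sup \left\{ \|f(N_{m,E})\| \mid m \geq 0,\ E \subset \cH_m,\ \dim E = 1 \right\}.
\]
\end{lem}
\begin{proof}
If $Z \in \fW$ has size $k$, then the range of the Poisson kernel \eqref{eq:poisson} lies in $\cN \otimes \C^k$. Hence $\|f\|_{\fW} \leq \|f(\Lambda)\|$. A finitely supported vector $\zeta \in \cN$ belongs to some $\cN_{m,E}$ with $\dim E = 1$, and then $f(\Lambda)^* \zeta = f(N_{m,E})^* \zeta$. Hence $\|f(\Lambda)\|$ is at most the supremum. Finally, the supremum is at most $\|f\|_{\fW}$, because $r N_{m,E} \in \fW$ for $0 < r < 1$.
\end{proof}

Thus one dimensional spaces $E$ suffice to norm single polynomials. They are far from sufficient for columns. Let $F_n$ be the column whose entries are the words $y^2 u$ with $u \in \U$ and $|u| = n$. If $Z = [T,C]$ acts on a finite dimensional space, then estimating the operator norm by the Hilbert--Schmidt norm gives
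\begin{equation} \label{eq:trace}
\|F_n(Z)\|^2 \leq \tr\left( Z_2^2 \Big( \sum_{u \in \U,\, |u| = n} Z^u Z^{u*} \Big) Z_2^{2*} \right) \leq \tr(C C^*) \leq \dim K.
\end{equation}
We will distinguish our varieties by the growth of the norms of these columns.

Fix $0 \leq \theta < 1$. Let $\cP_{\theta}$ be the set of all pairs $[T,C]$, with $H = \C^k$ and $K = \C^l$ for some $k,l \geq 1$, such that $T$ is regular, $C C^* = I$ and
\begin{equation} \label{eq:growth}
\|F_n([T,C])\|^2 < 2 \cdot 2^{\theta n/2} \quad \text{for all } n \geq 0.
\end{equation}
By \eqref{eq:trace} the last condition is automatic when $l = 1$. The set $\cP_{\theta}$ is separable, so we can choose a sequence $Z^{(j)} = [T^{(j)}, C_j]$ in it that has every point of $\cP_{\theta}$ as a subsequential limit. By Lemma \ref{lem:regular} we may apply Proposition \ref{prop:interpolation}, with $\varepsilon = 1$, to the pairs $X^{(j)} = \widehat{T^{(j)}}$. This gives radii $r_j \to 1$.

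We define $\fV_{\theta}$ to be the variety generated by the points $r_j Z^{(j)}$. Since $x y^2$ and $y^3$ vanish at these points, $\fV_{\theta} \subset \fW$. We also set $\fV_1 = \fW$.

\begin{lem} \label{lem:upper}
If $0 \leq \theta < 1$, then $\|F_n\|_{\fV_{\theta}} \leq 3 \cdot 2^{\theta n/4}$ for every $n$.
\end{lem}
\begin{proof}
Put $D_j = \begin{pmatrix} C_j & 0 \end{pmatrix}$, so that $D_j D_j^* = I$. Let $A_j$ be the column with entries $D_j^* D_j (r_j X^{(j)})^u$, where $u \in \U$ and $|u| = n$. By \eqref{eq:corner} and \eqref{eq:growth},
\[
\|A_j\| = r_j^n \|F_n(Z^{(j)})\| \leq \sqrt{2} \cdot 2^{\theta n/4}.
\]
By the choice of the radii there is a column $G = (G_u)$ over $H^{\infty}(\fB_2)$ with $G(r_j X^{(j)}) = A_j$ for all $j$ and $\|G\| \leq 3 \cdot 2^{\theta n/4}$. Since $D_j D_j^* D_j = D_j$, formula \eqref{eq:corner} shows that each function $y^2 (u - G_u)$ vanishes at all the points $r_j Z^{(j)}$, and hence on $\fV_{\theta}$. So $F_n$ agrees on $\fV_{\theta}$ with the column $(y^2 G_u)$, whose norm is at most $\|G\|$.
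\end{proof}

To bound norms from below we need sets of words of prescribed entropy. For $0 \leq \theta \leq 1$ let $\Omega_{\theta,m} \subset \U$ consist of the words $b_1 b_2 \cdots b_m$ with $b_i \in \{xx, xy\}$, where $b_i = xy$ is allowed only if $\lfloor \theta i \rfloor > \lfloor \theta (i-1) \rfloor$. This set has $2^{\lfloor \theta m \rfloor}$ elements, all of length $2m$. A prefix of length $n \leq 2m$ of such a word is determined by the first $\lfloor n/2 \rfloor$ blocks, so there are at most $2^{\theta n/2}$ such prefixes. Let $E_{\theta,m} \subset \cH_{2m}$ be the span of the $e_w$ with $w \in \Omega_{\theta,m}$.

\begin{lem} \label{lem:lower}
Let $0 \leq \theta \leq 1$, and let $N$ be either a pair $N_{m,E}$ with $\dim E = 1$ or a pair $N_{2m,E_{\theta,m}}$. Then $\|F(N)\| \leq \|F\|_{\fV_{\theta}}$ for every matrix $F$ of polynomials.
\end{lem}
\begin{proof}
For $\theta = 1$ this holds because $r N \in \fW$ for $0 < r < 1$, so assume that $\theta < 1$. Every point of $\cP_{\theta}$ is a subsequential limit of the points $r_j Z^{(j)} \in \fV_{\theta}$. Therefore $\|F(Z)\| \leq \|F\|_{\fV_{\theta}}$ for all $Z$ in the closure of $\cP_{\theta}$. It suffices to realize $N$ as the restriction of such a $Z$ to an invariant subspace.

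Write $N = N_{s,E}$. The operator $I - \sum_i S_i^{(s)} S_i^{(s)*}$ is the projection onto $\C e_{\emptyset}$. Hence
\[
T_1 = \begin{pmatrix} S_1^{(s)} & e_{\emptyset} \\ 0 & 0 \end{pmatrix}, \qquad T_2 = \begin{pmatrix} S_2^{(s)} & 0 \\ 0 & 1 \end{pmatrix}
\]
is a coisometry on $\cH_s \oplus \C$. Put $C = \begin{pmatrix} P_E & 0 \end{pmatrix}$ and $Z = [T,C]$. Then $C C^* = I$, the subspace $\cN_{s,E}$ is invariant under $Z$, and the restriction of $Z$ to it is $N$. By Lemma \ref{lem:regular} there are regular pairs $T'$ arbitrarily close to $T$. It remains to check that $[T',C]$ satisfies \eqref{eq:growth} when $T'$ is close enough.

If $\dim E = 1$, this follows from \eqref{eq:trace}. So let $s = 2m$ and $E = E_{\theta,m}$. For $n > 2m$ we can again use \eqref{eq:trace}, since $\dim E \leq 2^{\theta n/2}$. Only the finitely many $n \leq 2m$ are left, and by continuity it is enough to show that $\|F_n(Z)\|^2 \leq 2^{\theta n/2}$ for these.

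On the vectors of $\cN_{s,E}$ that are orthogonal to $e_{\emptyset}$, the operators $Z_1^*$ and $Z_2^*$ agree with $L_x^*$ and $L_y^*$. Hence for $w \in \Omega_{\theta,m}$ and $|u| = n \leq 2m$ we have
\[
\big(Z^{y^2 u}\big)^* e_{y^2 w} = \big(L^{y^2 u}\big)^* e_{y^2 w},
\]
which is zero unless $u$ is a prefix of $w$. The range of $Z^{y^2 u}$ lies in the span of the vectors $e_{y^2 w}$, $w \in \Omega_{\theta,m}$. Thus at most $2^{\theta n/2}$ entries of $F_n(Z)$ are nonzero. Each of them is a contraction, and we are done.
\end{proof}

\begin{cor} \label{cor:isometric}
For every $0 \leq \theta \leq 1$ the restriction map $A(\fW) \to A(\fV_{\theta})$ is an isometric isomorphism.
\end{cor}
\begin{proof}
By Lemmas \ref{lem:norming} and \ref{lem:lower}, $\|f\|_{\fW} \leq \|f\|_{\fV_{\theta}}$ for every polynomial $f$. The reverse inequality holds because $\fV_{\theta} \subset \fW$, and the polynomials are dense in both algebras.
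\end{proof}

We may thus view an isomorphism $A(\fV_{\theta}) \to A(\fV_{\eta})$ as an automorphism of the Banach algebra $A(\fW)$. Our last lemma says that to leading order an automorphism cannot shrink the columns $F_n$. Let $\cI_n \subset A(\fW)$ be the closed span of the words of length at least $n$.

\begin{lem} \label{lem:automorphism}
Let $\alpha$ be an automorphism of the Banach algebra $A(\fW)$. For every $n$ there is an invertible scalar matrix $R_n$ with $\|R_n^{-1}\| \leq \|\alpha^{-1}\|$, such that all entries of $\alpha(F_n) - R_n F_n$ belong to $\cI_{n+3}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:norming}, evaluation at $\Lambda$ extends to an isometric representation of $A(\fW)$. We call the coordinates of the vector $f(\Lambda) e_{\emptyset} \in \cN$ the coefficients of $f$. Their $\ell^2$ norm is at most $\|f\|$. A function belongs to $\cI_n$ if and only if its coefficients vanish on all words of length less than $n$. Indeed, if they do and polynomials $f_k$ converge to $f$, then the parts of the $f_k$ of degree less than $n$ converge to zero in $A(\fW)$.

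We claim that $\alpha(\cI_1) = \cI_1$. Let $\chi$ be the character $g \mapsto \alpha^{-1}(g)(0)$ and let $h = \alpha(y^2) \neq 0$. Since $g y^2 = g(0) y^2$ for all $g \in A(\fW)$, we have $g h = \chi(g) h$ for all $g$. So the nonzero vectors in the range of $h(\Lambda)$ are eigenvectors of $\Lambda_1$ and $\Lambda_2$, with eigenvalues $\chi(x)$ and $\chi(y)$. Both operators raise the degree by one, so they have no nonzero eigenvalues. Hence $\chi$ is the evaluation at $0$, whose kernel is $\cI_1$, and the claim follows. Since $\cI_n$ is the closed span of the products of $n$ elements of $\cI_1$, we get $\alpha(\cI_n) = \cI_n$ for all $n$.

Let $\cE_n$ be the span of the entries of $F_n$. By \eqref{eq:homogeneous} and the first paragraph, $\cE_n$ is a Hilbert space and these entries are an orthonormal basis. If $f \in \cE_n$, then $f \in \cI_{n+2}$ and $\cI_1 f = 0$. Hence $\alpha(f) \in \cI_{n+2}$ and $x \, \alpha(f) = 0$. The kernel of $\Lambda_1$ is $L_y^2 \cH$, so the coefficients of $\alpha(f)$ are supported on words $y^2 u$ with $u \in \U$ and $|u| \geq n$. Thus the part of $\alpha(f)$ of degree $n+2$ is an element $\alpha_n(f)$ of $\cE_n$, and
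\[
\alpha(f) - \alpha_n(f) \in \cI_{n+3}, \qquad \|\alpha_n(f)\| \leq \|\alpha(f)\|.
\]
The same construction applied to $\alpha^{-1}$ produces an inverse of $\alpha_n$ of norm at most $\|\alpha^{-1}\|$. We take for $R_n$ the transpose of the matrix of $\alpha_n$.
\end{proof}

\begin{thm} \label{thm:main}
The algebras $A(\fV_{\theta})$ of the varieties $\fV_{\theta} \subset \fB_2$, $0 \leq \theta \leq 1$, are all isometrically isomorphic to the algebra $A(\fW)$ of the homogeneous variety $\fW = \fV_1$. If $\theta < \eta$, then no isomorphism of $A(\fV_{\theta})$ onto $A(\fV_{\eta})$ is completely bounded. In particular, no two of these algebras are completely boundedly isomorphic.
\end{thm}
\begin{proof}
The first assertion is Corollary \ref{cor:isometric}. Let $\alpha \colon A(\fV_{\theta}) \to A(\fV_{\eta})$ be an isomorphism, where $\theta < \eta \leq 1$. Fix $m$ and put $N = N_{2m,E_{\eta,m}}$. By Lemma \ref{lem:lower}, evaluation at $N$ extends to a completely contractive representation of $A(\fV_{\eta})$. This representation annihilates $\cI_{2m+3}$. By Lemma \ref{lem:automorphism} it therefore maps $\alpha(F_{2m})$ to $R_{2m} F_{2m}(N)$.

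For $u \in \Omega_{\eta,m}$ we have $N^{y^2 u} e_{\emptyset} = e_{y^2 u}$, so $\|F_{2m}(N)\|^2 \geq 2^{\lfloor \eta m \rfloor}$. Consequently
\[
\|\alpha(F_{2m})\|_{\fV_{\eta}} \geq \|R_{2m} F_{2m}(N)\| \geq \|\alpha^{-1}\|^{-1} \, 2^{\lfloor \eta m \rfloor/2}.
\]
On the other hand, Lemma \ref{lem:upper} gives $\|F_{2m}\|_{\fV_{\theta}} \leq 3 \cdot 2^{\theta m/2}$. Since $\eta > \theta$, the ratio of the two norms tends to infinity with $m$. Hence $\alpha$ is not completely bounded.
\end{proof}

\begin{cor}
If $\theta < 1$, then $A(\fV_{\theta})$ is not completely boundedly isomorphic to $A(\fU)$ for any homogeneous variety $\fU \subset \fB_e$ and any finite $e$.
\end{cor}
\begin{proof}
Otherwise $A(\fU)$ and $A(\fW)$ are boundedly isomorphic. Both varieties are homogeneous, so by \cite[Theorem 1.4]{SSS20} the two algebras are completely boundedly isomorphic. Then so are $A(\fV_{\theta})$ and $A(\fV_1)$, contrary to Theorem \ref{thm:main}.
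\end{proof}

\section{Application to Endomorphisms of the Noncommutative Analytic Toeplitz Algebra} \label{sec:application}

For $d \geq 2$, elementary examples of bounded representations of $A(\fB_d)$ that are not completely bounded go back to Arias \cite{Ari99}. Proposition \ref{prop:interpolation} lets us realize such a representation inside $H^{\infty}(\fB_d)$ itself. What makes this possible is the failure of the column-row property, discovered in \cite{AJP20}.

\begin{thm} \label{thm:endomorphism}
For every $d \geq 2$ there is an injective, unital, bounded and weak-$*$ continuous endomorphism of $H^{\infty}(\fB_d)$ that is not completely bounded. If $d \geq 3$, it can be chosen contractive.
\end{thm}
\begin{proof}
Choose $d^{-1/2} < t < s < 1$, with $s^2 \leq 1/2$ if $d \geq 3$. Let $L^{(j)} \in M_{k_j}^d$ be the compression of $L$ to the span of the words of length at most $j$. The column $A_j$ with entries $t L_1^{(j)*}, \ldots, t L_d^{(j)*}$ has norm at most $t$. Padding a regular pair with zeros gives an irreducible coisometry $X^{(j)} \in M_{k_j}^d$. By Proposition \ref{prop:interpolation} there are radii $r_j$ and a column $G = (G_i)_{i=1}^d$ over $H^{\infty}(\fB_d)$ with $\|G\| \leq s$ and $G(r_j X^{(j)}) = A_j$ for all $j$.

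The column $(G^w)_{|w| = n}$ has norm at most $s^n$. So if $f_n$ denotes the homogeneous part of degree $n$ of $f \in H^{\infty}(\fB_d)$, then $\|f_n(G)\| \leq s^n \|f_n\|_2$. Hence the series
\[
\beta(f) = \sum_{n=0}^{\infty} f_n(G)
\]
converges absolutely and defines a bounded unital endomorphism. It is weak-$*$ continuous, being a norm limit of weak-$*$ continuous maps of finite rank. If $f = \sum_w c_w w$, then the numbers $t^{|w|} c_w$ with $|w| \leq j$ occur among the entries of the matrix $\beta(f)(r_j X^{(j)})$, so $\beta$ is injective.

The row of all words of length $n$ has norm one. Let $B$ be the value at $r_n X^{(n)}$ of its image under $\beta$. Then $\|B^* e_{\emptyset}\|^2 = (t^2 d)^n$, which tends to infinity. Thus $\beta$ is not completely bounded.

Finally, suppose that $s^2 \leq 1/2$. If $g(0) = 0$, then the Cauchy--Schwarz inequality gives
\[
\|\beta(g)\| \leq \frac{s}{\sqrt{1-s^2}} \|g\|_2 \leq \|g\|.
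\]
Let $\|f\| < 1$, and let $\varphi$ be an automorphism of the unit disc with $\varphi(f(0)) = 0$. By von Neumann's inequality $g = \varphi(f)$ is a contraction, and $g(0) = 0$. A second application of the inequality shows that $\beta(f) = \varphi^{-1}(\beta(g))$ is a contraction.
\end{proof}

\begin{example}
By \cite{SSSS26}, the norm closed algebras of two operator balls are completely boundedly isomorphic only if the underlying operator spaces are completely isometric. Nevertheless, for $d \geq 2$ the algebra of the nc polydisc $\fD_d = \{X \mid \max_i \|X_i\| < 1\}$ can be realized on a subvariety of the row ball.

The argument of Lemma \ref{lem:regular} shows that irreducible tuples are dense among the $d$-tuples of unitary matrices of each size. Let $U^{(j)}$ be a sequence of irreducible unitary tuples that has every unitary tuple as a subsequential limit. Apply Proposition \ref{prop:interpolation} to $X^{(j)} = d^{-1/2} U^{(j)}$, and let $\fV \subset \fB_d$ be generated by the points $r_j X^{(j)}$. For a matrix $F$ of polynomials put $\widetilde{F}(X) = F(d^{-1/2} X)$. Then
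\[
\|\widetilde{F}\|_{\fD_d} \leq \|F\|_{\fV} \leq (1+\varepsilon) \|\widetilde{F}\|_{\fD_d}.
\]
The first inequality holds because, by the maximum principle, the supremum over each level of $\fD_d$ is attained at a unitary tuple. The second holds because a function that interpolates $F$ at the points $r_j X^{(j)}$ agrees with $F$ on $\fV$. Hence $A(\fV)$ is completely boundedly isomorphic to $A(\fD_d)$.
\end{example}

\begin{rem} \label{rem:open}
Theorem \ref{thm:main} concerns the closure of the polynomials. In \cite{SSS20} the symbol $A(\fV)$ denotes the algebra of uniformly continuous bounded nc functions. The two algebras coincide for homogeneous varieties, but in general the second may be larger, and we make no claim about it.

The theorem also does not carry over to the algebras of all bounded functions. For $\theta < 1$ the variety $\fV_{\theta}$ is a proper subvariety of $\fW$, so the restriction map $H^{\infty}(\fW) \to H^{\infty}(\fV_{\theta})$ is not injective. Whether every isomorphism $H^{\infty}(\fV) \to H^{\infty}(\fU)$, for subvarieties $\fV$ and $\fU$ of the free ball, is completely bounded remains open. By Theorem \ref{thm:endomorphism}, a positive answer would have to use surjectivity.
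\end{rem}

\end{document}
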